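\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newenvironment{enmalph}{\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]}{\end{enumerate}}
\newcommand{\brd}[2]{\underbrace{#1\cdots}_{#2}}
\newcommand{\Fin}{\mathscr F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Hecke monoids of infinite type, superrigidity and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

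\begin{abstract}
Berenstein, Greenstein and Li asked for a classification of the injective homomorphisms between Hecke monoids. We solve this problem for affine domains and show that in general it has no algorithmic solution. A homomorphism from the Hecke monoid of an irreducible affine Coxeter group to an arbitrary Hecke monoid either is injective or has finite image, and this property characterizes the affine types. In rank at least three, every injective one is, up to a finite factor, an embedding of Coxeter groups attached to a generalized Tits index. The proof rests on a sharp inequality which turns a braid relation between two idempotents into a bound on an angle in the reflection representation. We also give a finite criterion for injectivity when the codomain is right-angled, and prove that injectivity becomes undecidable once the label~$3$ is allowed along with $2$ and~$\infty$.
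\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is about embeddings of infinite Hecke monoids. Let $M$ be a Coxeter matrix over a finite set~$I$, with Coxeter group~$W(M)$. The Hecke monoid $H(M)=(W(M),\star)$, also called the $0$-Hecke or Demazure monoid, is obtained by keeping the braid relations and making the generators idempotent. Berenstein, Greenstein and Li~\cite{BGL} showed that a homomorphism $\phi:H(M')\to H(M)$ sends each generator~$s'_i$, $i\in I'$, to the longest element of a finite parabolic subgroup $W_{[\phi](i)}$, and they determined which families of subsets $[\phi](i)\subset I$ occur. They then posed the following

\begin{problem}[{\cite[Problem~2]{BGL}}]\label{prob:inj}
Determine which homomorphisms between Hecke monoids are injective.
\end{problem}

Their main results in this direction concern finite types. They list the connected homomorphisms between classical types which are injective on parabolic submonoids of rank two, and express the hope that this will help with infinite monoids. In infinite type, the case which is well understood is that of maps which are also homomorphisms of Coxeter groups. These come from M\"uhlherr's admissible partitions and are injective unless they kill a generator (\cite{Mue}, \cite[Theorem~1.2]{BGL}; see also~\cite{EH}). A general homomorphism is much less structured. The sets $[\phi](i)$ may overlap, lengths need not add, and there is no map of groups behind it. For instance, there are about $n^2/12$ essentially different connected, fully supported embeddings $H(A_2)\to H(A_n)$ (\cite[\S5.1]{BGL}).

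Our first main result says that this freedom disappears in affine type. No assumption is made on the codomain.

\begin{theorem}[Theorems~\ref{thm:rigid} and~\ref{thm:converse}]\label{thm:I}
Let $M'$ be irreducible of affine type and of rank at least~$3$, let $M$ be any Coxeter matrix, and let $\phi:H(M')\to H(M)$ be a homomorphism with infinite image.
\begin{enmalph}
\item $\phi$ is injective.
\item Every connected component of $\bigcup_i[\phi](i)$ is of finite or affine type.
\item There are a finite parabolic subgroup $W_L\subset W(M)$ and an embedding of groups $\iota:W(M')\to W(M)$, given by an admissible index $(L;O_i)$, such that $\phi(w)\in\iota(w)W_L$ for all~$w$.
\end{enmalph}
Moreover, the injective homomorphisms $H(M')\to H(M)$ are exactly those given by $[\phi](i)=O_i\cup[\psi](i)$, where $(L;O_i)$ is an admissible index and $\psi$ is a homomorphism to the finite monoid $(W_L,\star)$ such that $[\psi](i)$ contains the components of~$L$ adjacent to~$O_i$.
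\end{theorem}

An admissible index (Definition~\ref{def:index}) is a marking of the Coxeter graph of~$M$ which is tested two colours at a time inside finite subgraphs. The notion combines Tits indices and the relative Coxeter groups of Lusztig (\cite{Tits,Lus,MPW}) with admissible partitions. It is classical that such data produce embeddings. The content of Theorem~\ref{thm:I} is that nothing else does, and this is the sense in which we speak of superrigidity. As an application, for $r\ge3$ the monoid $H(\widetilde A_r)$ embeds in $H(M)$ if and only if $M$ has a full subgraph $\widetilde A_n$ with $r+1$ dividing $n+1$ (Corollary~\ref{cor:A}). We also determine all embeddings of infinite Hecke monoids into irreducible affine ones (Corollary~\ref{cor:codomain}).

The affine hypothesis cannot be weakened.

\begin{theorem}[Theorem~\ref{thm:char}]\label{thm:II}
An irreducible Coxeter matrix $M'$ of infinite type is affine if and only if every homomorphism from $H(M')$ to a Hecke monoid is injective or has finite image.
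\end{theorem}

The main tool is the following inequality in the reflection representation. Here $V_J$ is the span of the simple roots indexed by~$J$.

\begin{theorem}[Theorem~\ref{thm:angle}]\label{thm:III}
If two idempotents $w_\circ^J$ and $w_\circ^K$ of a Hecke monoid satisfy the braid relation of length~$m$, then, modulo their intersection, $V_J$ and $V_K$ meet at an angle of at least $\pi/m$.
\end{theorem}

The bound is attained in dihedral groups, and we analyse the case of equality. To pass from pairs of generators to the whole monoid we compare with the cosine matrix of~$M'$. The idea of combining pairwise angles in this way comes from the spectral criteria for property~(T) of Dymara--Januszkiewicz~\cite{DJ} and Kassabov~\cite{Kas}. We need the degenerate case, in which the cosine matrix has a kernel and all the inequalities are forced to be equalities.

Finally, we turn to Problem~\ref{prob:inj} for arbitrary domains.

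\begin{theorem}[Theorems~\ref{thm:RA} and~\ref{thm:undec}]\label{thm:IV}
\leavevmode
\begin{enmalph}
\item If all off-diagonal entries of~$M$ lie in $\{2,\infty\}$, then injectivity of a homomorphism $H(M')\to H(M)$ is equivalent to an explicit finite condition on descent sets. In particular, it is decidable.
\item If the off-diagonal entries of~$M$ are allowed to lie in $\{2,3,\infty\}$, then injectivity is undecidable, even when all off-diagonal entries of~$M'$ are~$\infty$.
\end{enmalph}
\end{theorem}

Thus Problem~\ref{prob:inj} has no effective solution in full generality. The closest earlier results concern trace monoids, for which injectivity is undecidable (\cite{CR}; see also~\cite{DMR,Kunc}). From that theory we borrow the idea of storing information in the lag between two words with the same image. Part~(a) shows that those results do not carry over to idempotent generators, and the proof of~(b) depends on a braid relation.

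\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke monoids}
We mostly follow the notation of~\cite{BGL}. Let $M=(m_{kl})_{k,l\in I}$ and $W=W(M)$. We write $\ell$ for the length, $D_L(w),D_R(w)\subset I$ for the descent sets, and $\Fin(M)$ for the set of $J\subset I$ of finite type, that is, with $W_J$ finite. For such~$J$, the longest element of~$W_J$ is~$w_\circ^J$. The words connected, component and adjacent refer to the Coxeter graph. Two subsets are \emph{orthogonal} if they are disjoint and no edge joins them. Objects attached to a second matrix~$M'$ over~$I'$ carry a prime.

The monoid $H(M)$ is the set~$W$ with the associative product determined by $w\star s_k=ws_k$ for $k\notin D_R(w)$ and $w\star s_k=w$ for $k\in D_R(w)$. We write $u\times v$ for $uv$ when $\ell(uv)=\ell(u)+\ell(v)$; it then equals $u\star v$, and $u$ is called a \emph{prefix} of it. The following facts can be found in~\cite[\S2]{BGL}.
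\begin{enumerate}[label={\rm(H\arabic*)},leftmargin=*]
\item\label{H1} Inversion is an anti-automorphism of $H(M)$. The element $u$ is a prefix of $u\star v$, and $w_\circ^J\star v\in W_Jv$.
\item\label{H2} Descent sets are of finite type, and $w_\circ^J$ is a prefix of~$w$ if and only if $J\subset D_L(w)$.
\item\label{H3} $w_\circ^{J_1}\star\dots\star w_\circ^{J_r}$ is the largest element of $W_{J_1}\cdots W_{J_r}$ in the Bruhat order.
\item\label{H4} $w_\circ^J\star w_\circ^K=w_\circ^J\times(w_\circ^{J\cap K}w_\circ^K)$.
\end{enumerate}

\subsection{Homomorphisms}
Let $2\le m<\infty$. We call a pair $(J,K)$ \emph{$m$-braided} if $J\cup K\in\Fin(M)$ and
$$
\brd{w_\circ^J\star w_\circ^K\star}{m}=w_\circ^{J\cup K}=\brd{w_\circ^K\star w_\circ^J\star}{m}.
$$

\begin{theorem}[{\cite[Theorem~3.9, Corollary~2.14, Lemma~3.7, Proposition~3.33]{BGL}}]\label{thm:BGL}
\leavevmode
\begin{enmalph}
\item The homomorphisms $\phi:H(M')\to H(M)$ are exactly the maps defined by $s'_i\mapsto w_\circ^{J_i}$, where $J_i\in\Fin(M)$ and $(J_i,J_j)$ is $m'_{ij}$-braided whenever $i\ne j$ and $m'_{ij}<\infty$. We write $[\phi](i)=J_i$ and $[\phi](I')=\bigcup_iJ_i$.
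\item The image of~$\phi$ is finite if and only if $[\phi](I')\in\Fin(M)$.
\item If $M'=\widetilde A_1$ and the image of~$\phi$ is infinite, then $\phi$ is injective.
\item $w_\circ^J$ and $w_\circ^K$ commute in $H(M)$ if and only if any component of~$J$ and any component of~$K$ are nested or orthogonal.
\end{enmalph}
\end{theorem}

By \ref{H2}, if $w_\circ^J$ and $w_\circ^K$ satisfy the braid relation of length~$m$, then both sides equal $w_\circ^{J\cup K}$, so $(J,K)$ is $m$-braided. For $J\subset I$, the \emph{parabolic projection} $p_J:H(M)\to(W_J,\star)$ fixes $s_k$ for $k\in J$ and sends the other generators to~$1$. It satisfies $p_J(w_\circ^K)=w_\circ^{J\cap K}$.

\begin{lemma}\label{lem:nested}
Let $(J,K)$ be $m$-braided and let $K^\circ$ be the union of the components of~$K$ not contained in~$J$. Then $(J,K^\circ)$ is $m$-braided.
\end{lemma}
\begin{proof}
The element $w_\circ^K$ is the product, in either order, of $w_\circ^{K^\circ}$ and $w_\circ^{K\setminus K^\circ}$. In an alternating product of $m\ge2$ factors, each $w_\circ^K$ has a neighbour $w_\circ^J$, and this neighbour absorbs $w_\circ^{K\setminus K^\circ}$.
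\end{proof}

\subsection{Roots}
Let $V$ be the real vector space with basis $\alpha_k$, $k\in I$, and form $B(\alpha_k,\alpha_l)=-\cos(\pi/m_{kl})$. Let $\Phi\supset\Phi^+$ be the roots and positive roots. For $J\subset I$, let $V_J$ be the span of the $\alpha_k$, $k\in J$, and put $\Phi_J=\Phi\cap V_J$. We use the following standard facts (see~\cite{Bou,Hum}).
\begin{enumerate}[label={\rm(R\arabic*)},leftmargin=*]
\item\label{R1} $J\in\Fin(M)$ if and only if $B$ is positive definite on~$V_J$; we then write $|v|^2=B(v,v)$ on~$V_J$. The inverse of the Gram matrix of~$V_J$ is block diagonal, with one block for each component of~$J$, and the blocks have strictly positive entries.
\item\label{R2} $B$ is positive semidefinite if and only if all components of~$I$ are of finite or affine type. If $M$ is irreducible affine, then the radical of~$B$ is spanned by a vector with strictly positive coordinates, and all proper subsets of~$I$ are of finite type.
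\item\label{R3} The set $N(w)=\{\alpha\in\Phi^+: w^{-1}\alpha\notin\Phi^+\}$ has $\ell(w)$ elements and determines~$w$. One has $uv=u\times v$ if and only if $uN(v)\subset\Phi^+$, if and only if $N(u^{-1})\cap N(v)=\emptyset$. In that case $N(uv)=N(u)\sqcup uN(v)$.
\item\label{R4} If $L\subset K\in\Fin(M)$, then $N(w_\circ^Lw_\circ^K)=\Phi_K^+\setminus\Phi_L$. Every non-empty connected set is the support of a root, and so $\Phi_K^+\setminus\Phi_L$ spans $V_{K^\circ}$, where $K^\circ$ is the union of the components of~$K$ not contained in~$L$.
\item\label{R5} If $f\in V^*$ and $f(\alpha_k)\ge0$ for all~$k$, then the stabilizer of~$f$ is~$W_L$, where $L=\{k:f(\alpha_k)=0\}$. A $W_J$-orbit in~$V^*$ has at most one element which is $\le0$ on all $\alpha_k$, $k\in J$.
\end{enumerate}

\section{The angle inequality}\label{sec:angle}

Throughout this section $(J,K)$ is $m$-braided and $c=\cos(\pi/m)$.

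\begin{theorem}\label{thm:angle}
Let $\beta\in V_J$ and $\gamma\in V_K$ be orthogonal to $V_{J\cap K}$. Then
$$
|B(\beta,\gamma)|\le c\,|\beta|\,|\gamma|.
$$
Suppose that $|\beta|=|\gamma|=1$ and $B(\beta,\gamma)=-c$. Then $\gamma+c\beta$ is orthogonal to~$V_J$, and if $m\ge3$ then $w_\circ^J\beta=-\beta$.
\end{theorem}

We may assume that $I=J\cup K$, so that $V$ is a Euclidean space. We first prove a dual statement.

\begin{proposition}\label{prop:angle}
Let $x\in V_J^\perp$ and $y\in V_K^\perp$ be unit vectors. Then $B(x,y)\le c$. If $m\ge3$ and $B(x,y)=c$, then $w_\circ^Jy=2cx-y$.
\end{proposition}
\begin{proof}
For each component~$C$ of~$I$, the quadratic form $\sum_{\alpha\in\Phi_C^+}B(\alpha,v)^2$ on the irreducible module~$V_C$ is invariant, hence a positive multiple of~$|v|^2$. So there are weights $n_\alpha>0$, depending only on the component which supports~$\alpha$, such that
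$$
B(u,v)=\sum_{\alpha\in\Phi^+}n_\alpha B(\alpha,u)B(\alpha,v),\qquad u,v\in V.
$$
For $D\subset\Phi^+$ put $\|v\|_D^2=\sum_{\alpha\in D}n_\alpha B(\alpha,v)^2$.

For $t\ge0$ let
$$
u_t=\brd{w_\circ^J\star w_\circ^K\star}{t},\qquad u'_t=\brd{w_\circ^K\star w_\circ^J\star}{t},\qquad
S_t=\Phi^+\setminus N(u_t),\qquad S'_t=\Phi^+\setminus N(u'_t).
$$
By \ref{H1} and \ref{R3}, both sequences of sets decrease. They start at $\Phi^+$ and are empty for $t\ge m$. Put $D_t=S_{t-1}\setminus S_t$ and $D'_t=S'_{t-1}\setminus S'_t$ for $t\ge1$. Then $D_1,\dots,D_m$ and $D'_1,\dots,D'_m$ are two partitions of~$\Phi^+$.

We have $u_{t+1}=w_\circ^J\star u'_t=au'_t$ for some $a\in W_J$ depending on~$t$. Since $a$ permutes $\Phi^+\setminus\Phi_J$, it maps $S'_t\setminus\Phi_J$ onto $S_{t+1}\setminus\Phi_J$. The vector $x$ is fixed by~$a$ and orthogonal to~$\Phi_J$, so $\|x\|_{S_{t+1}}=\|x\|_{S'_t}$ for all $t\ge0$. Likewise $\|y\|_{S'_{t+1}}=\|y\|_{S_t}$. Taking differences of squares, we obtain
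$$
\xi_t:=\|x\|_{D_{t+1}}=\|x\|_{D'_t},\qquad \eta_t:=\|y\|_{D'_{t+1}}=\|y\|_{D_t},\qquad t\ge1.
$$
Set $\xi_0=\|x\|_{D_1}$ and $\eta_0=\|y\|_{D'_1}$. These vanish because $D_1=\Phi_J^+$ and $D'_1=\Phi_K^+$. Also $\xi_m=\eta_m=0$, because $D_{m+1}=D'_{m+1}=\emptyset$. Hence $\xi=(\xi_1,\dots,\xi_{m-1})$ and $\eta=(\eta_1,\dots,\eta_{m-1})$ are unit vectors in~$\RR^{m-1}$. The Cauchy--Schwarz inequality on each block of each partition gives
\begin{equation}\label{eq:CS}
2B(x,y)\le\sum_{t=1}^m\big(\|x\|_{D_t}\|y\|_{D_t}+\|x\|_{D'_t}\|y\|_{D'_t}\big)
=\sum_{t=1}^m(\xi_{t-1}\eta_t+\xi_t\eta_{t-1})=\xi^TA\eta,
\end{equation}
where $A$ is the adjacency matrix of the path with $m-1$ vertices. The operator norm of~$A$ is~$2c$, which proves the inequality.

Suppose that $m\ge3$ and $B(x,y)=c$. Then $A\eta=2c\xi$, whence $\eta_2=2c\xi_1$. Moreover, all the Cauchy--Schwarz inequalities in~\eqref{eq:CS} are equalities. The one on~$D_2$ yields
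$$
\|2cx-y\|_{D_2}^2=4c^2\xi_1^2-4c\xi_1\eta_2+\eta_2^2=0.
$$
By \ref{H4}, \ref{R3} and \ref{R4}, $D_2=w_\circ^J(\Phi_K^+\setminus\Phi_{J\cap K})$, and this set spans $w_\circ^JV_{K^\circ}$, with $K^\circ$ as in Lemma~\ref{lem:nested}. Therefore $y'=w_\circ^J(2cx-y)$ lies in $V_{K^\circ}^\perp$. It is a unit vector, and $B(x,y')=B(x,2cx-y)=c$. The inequality already proved applies to the $m$-braided pair $(J,K^\circ)$, and $y+y'\in V_{K^\circ}^\perp$. So $2c=B(x,y+y')\le c\,|y+y'|$. Since $c>0$, this forces $y'=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
We may assume that there are unit vectors $\beta,\gamma$ as in the statement. Let $c'$ be the maximum of $|B(\beta,\gamma)|$ over all of them. Then $c'<1$, because $V_J\cap V_K=V_{J\cap K}$. Take any pair of such unit vectors with $B(\beta,\gamma)=-c'$. The orthogonal projection of~$\gamma$ to~$V_J$ is orthogonal to $V_{J\cap K}$, so by maximality it equals $-c'\beta$. Thus $x=\gamma+c'\beta\in V_J^\perp$, and similarly $y=\beta+c'\gamma\in V_K^\perp$. We have
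$$
|x|^2=|y|^2=1-c'^2,\qquad B(x,y)=c'(1-c'^2),
$$
so $c'\le c$ by Proposition~\ref{prop:angle}.

If $B(\beta,\gamma)=-c$, then $c'=c$ and $\gamma+c\beta=x\in V_J^\perp$. If also $m\ge3$, then $w_\circ^J$ fixes~$x$ and sends $y$ to $2cx-y$. It therefore negates $y-cx=(1-c^2)\beta$.
\end{proof}

\section{Homomorphisms from affine Hecke monoids}\label{sec:affine}

\subsection{Admissible indices}
In this subsection $M'$ is any Coxeter matrix with finite entries.

\begin{definition}\label{def:index}
An \emph{admissible index} of type~$M'$ in~$M$ is a family $(L;O_i)_{i\in I'}$ of pairwise disjoint subsets of~$I$, with all $O_i$ non-empty and all $L\cup O_i\cup O_j$ of finite type, such that the elements $r_i=w_\circ^Lw_\circ^{L\cup O_i}$ are involutions and
\begin{equation}\label{eq:index}
\brd{r_i\times r_j\times}{m'_{ij}}=w_\circ^Lw_\circ^{L\cup O_i\cup O_j},\qquad i\ne j\in I'.
\end{equation}
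\end{definition}

The element $r_i$ is an involution exactly when $-w_\circ^{L\cup O_i}$ permutes the simple roots indexed by~$L$. In that case $r_i\Phi_L^+=\Phi_L^+$. We denote by $P_i$ the union of~$O_i$ and the components of~$L$ adjacent to it. Then $P_i$ is orthogonal to $L\setminus P_i$, we have $r_i\in W_{P_i}$, and $N(r_i)=\Phi_{P_i}^+\setminus\Phi_L$.

The following is proved by the usual induction (cf.~\cite{Mue}, \cite[Ch.~25]{Lus}).

\begin{lemma}\label{lem:iota}
For any admissible index, the assignments $s'_i\mapsto r_i$ define an injective homomorphism of groups $\iota:W'\to W$.
\end{lemma}
\begin{proof}
The map $\iota$ is a homomorphism by~\eqref{eq:index}. We show by induction on $\ell(w)$ that $\iota(w)\Phi^+_{L\cup O_i}\subset\Phi^+$ whenever $i\notin D_R(w)$. For $w\ne1$, choose $j\in D_R(w)$ and write $w=w'\times d$, where $d\in W'_{\{i,j\}}$ and $i,j\notin D_R(w')$. Since $i\notin D_R(d)$, \eqref{eq:index} shows that $\iota(d)r_i=\iota(d)\times r_i$. As $\iota(d)$ also preserves~$\Phi_L^+$, it maps $\Phi^+_{L\cup O_i}$ into $\Phi^+_{L\cup O_i\cup O_j}$. By the induction hypothesis, $\iota(w')$ maps the latter set into~$\Phi^+$.

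By \ref{R3}, it follows that $\iota(w\times s'_i)=\iota(w)\times r_i$. Since $r_i\ne1$, the kernel of~$\iota$ is trivial.
\end{proof}

\begin{example}\label{ex:index}
Admissible indices with $L=\emptyset$ are admissible partitions. For $M=\widetilde A_{d(r+1)-1}$, $r\ge2$, with $I=\ZZ/d(r+1)\ZZ$, the sets $O_i=\{di\}$, together with the complement~$L$ of their union, form an admissible index of type~$\widetilde A_r$. Here $r_i$ interchanges two adjacent blocks of size~$d$. Lusztig's relative Coxeter groups, in which all $O_i$ are singletons, give further examples. Among them are the indices of type $\widetilde A_2$ in $\widetilde E_6$ and of type $\widetilde F_4$ in $\widetilde E_8$, with $L$ of type~$D_4$, and the index of type $\widetilde G_2$ in $\widetilde E_8$, with $L$ of type~$E_6$.
\end{example}

\subsection{Superrigidity}
In this subsection and the next, $M'$ is irreducible of affine type and $|I'|\ge3$. In particular, all entries of~$M'$ are finite.

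\begin{theorem}\label{thm:rigid}
Let $\phi:H(M')\to H(M)$ have infinite image.
\begin{enmalph}
\item $\phi$ is injective.
\item All components of $[\phi](I')$ are of finite or affine type.
\item There is an admissible index $(L;O_i)$ of type~$M'$ in~$M$ such that $P_i\subset[\phi](i)\subset L\cup O_i$ for all $i\in I'$, and $\phi(w)\in\iota(w)W_L$ for all $w\in W'$.
\end{enmalph}
\end{theorem}
\begin{proof}
We may assume that $I=[\phi](I')$. Put $J_i=[\phi](i)$ and $c_{ij}=\cos(\pi/m'_{ij})$. Let $C'=(-c_{ij})$ be the Gram matrix of~$M'$; its diagonal entries are~$1$. For $f\in V^*$ and $J\in\Fin(M)$, let $f_J\in V_J$ be the vector with $B(f_J,v)=f(v)$ for all $v\in V_J$. Define
$$
T:V^*\to V,\qquad Tf=\sum_{i\in I'}f_{J_i}.
$$
The $J_i$ cover~$I$, so $f(Tf)=\sum_i|f_{J_i}|^2>0$ for $f\ne0$. Hence $T$ is bijective.

\begin{lemma}\label{lem:psd}
Let $f\in V^*$ and let $a\in\RR^{I'}$ have coordinates $a_i=|f_{J_i}|$. Then
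$$
B(Tf,Tf)\ge a^TC'a+\sum_{i\ne j}|f_{J_i\cap J_j}|^2.
$$
\end{lemma}
\begin{proof}
For $i\ne j$ write $f_{J_i}=f_{J_i\cap J_j}+\beta$ and $f_{J_j}=f_{J_i\cap J_j}+\gamma$. Then $\beta$ and $\gamma$ are orthogonal to $V_{J_i\cap J_j}$, so $|\beta|\le a_i$ and $|\gamma|\le a_j$. The pair $(J_i,J_j)$ is $m'_{ij}$-braided, and Theorem~\ref{thm:angle} gives
\begin{equation}\label{eq:pair}
B(f_{J_i},f_{J_j})\ge|f_{J_i\cap J_j}|^2-c_{ij}a_ia_j.
\end{equation}
Now sum over all ordered pairs $i\ne j$ and add $\sum_ia_i^2$.
\end{proof}

Since $C'$ is positive semidefinite and $T$ is surjective, $B$ is positive semidefinite. This proves~(b).

By Theorem~\ref{thm:BGL}(b), $I$ has at least one affine component. Choose $\delta$ in the radical of~$B$ with positive coordinates on all affine components and zero coordinates elsewhere. From now on $f=T^{-1}\delta$. In Lemma~\ref{lem:psd} the left-hand side vanishes. Therefore $a^TC'a=0$, all the $f_{J_i\cap J_j}$ with $i\ne j$ vanish, and all the inequalities~\eqref{eq:pair} are equalities. Since $a\ne0$, \ref{R2} shows that $a_i>0$ for all~$i$. The unit vectors $\beta_i=f_{J_i}/a_i$ are orthogonal to $V_{J_i\cap J_j}$ for $j\ne i$ and satisfy $B(\beta_i,\beta_j)=-c_{ij}$. For each~$i$ there is $j$ with $m'_{ij}\ge3$. So the case of equality in Theorem~\ref{thm:angle} yields
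\begin{equation}\label{eq:beta}
w_\circ^{J_i}\beta_i=-\beta_i,\qquad \beta_j+c_{ij}\beta_i\perp V_{J_i},\qquad i\ne j\in I'.
\end{equation}

\begin{lemma}\label{lem:dominant}
We have $f(\alpha_k)\ge0$ for all $k\in I$.
\end{lemma}
\begin{proof}
Call $k$ \emph{shared} if it lies in two of the sets~$J_i$. For such~$k$ we have $f(\alpha_k)=0$. Write $f_{J_i}=v+v'$, where $v'$ is supported on the shared elements of~$J_i$ and $v$ on the others. The coordinates of~$v$ are coordinates of~$\delta$, so they are non-negative. For every shared $k\in J_i$ we then have $B(v',\alpha_k)=-B(v,\alpha_k)\ge0$. By~\ref{R1}, $v'$ has non-negative coordinates. Hence so do all the~$f_{J_i}$. If $k\in J_i$ is not shared, it follows that
\begin{equation*}
f(\alpha_k)=B(f_{J_i},\alpha_k)=B(\delta,\alpha_k)-\sum_{j\ne i}B(f_{J_j},\alpha_k)\ge0.\qedhere
\end{equation*}
\end{proof}

Put $L=\{k\in I:f(\alpha_k)=0\}$ and $O_i=J_i\setminus L$. The sets $O_i$ are non-empty and partition $I\setminus L$. If $f$ vanished on a component of~$I$, then $\delta=Tf$ would have zero coordinates there. So $L$ contains no affine component, and $L\in\Fin(M)$. Let
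$$
E=\{g\in V^*: g_{J_i}\in\RR\beta_i\text{ for all }i\in I'\}.
$$
An element $g\in E$ vanishes on~$V_L$ and satisfies
\begin{equation}\label{eq:sign}
g(\alpha_k)=g(\beta_i)f(\alpha_k)/a_i,\qquad k\in J_i.
\end{equation}
Since $f$ vanishes on shared simple roots, the numbers $g(\beta_i)$ can be prescribed freely. We may therefore identify $E$ with $(V')^*$ by setting $g(\alpha'_i)=g(\beta_i)$. We denote the resulting action of~$W'$ on~$E$ by a dot. Since $f(\alpha'_i)=a_i>0$, the stabilizer of~$f$ in~$W'$ is trivial, and $(w\cdot f)(\beta_i)$ is positive for $i\notin D_L(w)$ and negative for $i\in D_L(w)$.

\begin{lemma}\label{lem:E}
The element $w_\circ^{J_i}$ preserves~$E$ and acts on it as~$s'_i$. Moreover, $\phi(w)f=w\cdot f$ for all $w\in W'$.
\end{lemma}
\begin{proof}
By~\eqref{eq:beta}, the functional $b_i=B(\beta_i,-)$ lies in~$E$. It corresponds to $B'(\alpha'_i,-)$. For $g\in E$, the functional $g-g(\beta_i)b_i$ vanishes on~$V_{J_i}$ and so is fixed by~$W_{J_i}$. By~\eqref{eq:beta}, $w_\circ^{J_i}b_i=-b_i$. Hence $w_\circ^{J_i}g=g-2g(\beta_i)b_i=s'_i\cdot g$.

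We prove the second assertion by induction on $\ell(w)$. Let $i\notin D_L(w)$ and $g=\phi(w)f=w\cdot f$. By~\eqref{eq:sign}, $g$ is $\ge0$ on the $\alpha_k$, $k\in J_i$, so $w_\circ^{J_i}g$ is $\le0$ on them. The element $z=\phi(s'_iw)=w_\circ^{J_i}\star\phi(w)$ lies in $W_{J_i}\phi(w)$ and satisfies $J_i\subset D_L(z)$. By Lemma~\ref{lem:dominant}, $zf\in W_{J_i}g$ is also $\le0$ on the $\alpha_k$, $k\in J_i$. By~\ref{R5}, $zf=w_\circ^{J_i}g=(s'_iw)\cdot f$.
\end{proof}

The map $w\mapsto w\cdot f$ is injective, so Lemma~\ref{lem:E} proves~(a).

It remains to prove~(c). By~\ref{R1}, the coordinates of~$\beta_i$ are non-negative, and its support $P_i$ is the union of the components of~$J_i$ which meet~$O_i$. Since $b_i\in E$, the vector $\beta_i$ is orthogonal to~$V_L$. Consequently no element of $L\setminus P_i$ is adjacent to~$P_i$. Thus $P_i$ is the union of~$O_i$ and the components of~$L$ adjacent to it, in agreement with our earlier notation, and $P_i\subset J_i\subset L\cup O_i$. Furthermore, $L\cup O_i\cup O_j$ is the orthogonal union of $P_i\cup P_j\subset J_i\cup J_j$ and a subset of~$L$, so it is of finite type.

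By~\ref{R5}, $W_L$ is both the stabilizer of~$f$ and the pointwise stabilizer of~$E$. Hence the group
$$
G=\{w\in W: wE=E,\ w\Phi_L^+=\Phi_L^+\}
$$
acts faithfully on~$E$. The elements $r_i=w_\circ^Lw_\circ^{L\cup O_i}$ and $w_\circ^{J_i}$ both lie in $W_Lw_\circ^{P_i}W_L$, so $r_i$ acts on~$E$ as~$s'_i$. In particular, $r_i$ normalizes~$W_L$ and permutes~$\Phi_L$. As $N(r_i)\cap\Phi_L=\emptyset$, we get $r_i\in G$. By faithfulness, the $r_i$ are involutions and $s'_i\mapsto r_i$ defines a homomorphism $\iota:W'\to G$. We have $\iota(w)f=w\cdot f=\phi(w)f$, that is, $\phi(w)\in\iota(w)W_L$.

Finally, we verify~\eqref{eq:index}. If $i\notin D_L(w)$, then $\iota(w)f$ is positive on $N(r_i)$ by~\eqref{eq:sign}. So $N(r_i)\cap N(\iota(w))=\emptyset$, and $\iota(s'_iw)=r_i\times\iota(w)$. If $w$ is the longest element of $W'_{\{i,j\}}$, then $\iota(w)f$ is negative on $\Phi^+_{L\cup O_i\cup O_j}\setminus\Phi_L$, so this set is contained in $N(\iota(w))$. The reverse inclusion holds because $\iota(w)\in G\cap W_{L\cup O_i\cup O_j}$. By \ref{R3} and \ref{R4}, $\iota(w)=w_\circ^Lw_\circ^{L\cup O_i\cup O_j}$.
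\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:converse}
Let $(L;O_i)$ be an admissible index of type~$M'$ in~$M$, and let $\psi:H(M')\to(W_L,\star)$ be a homomorphism with $P_i\cap L\subset[\psi](i)$ for all $i\in I'$. Then the assignments
$$
s'_i\mapsto w_\circ^{O_i\cup[\psi](i)},\qquad i\in I',
$$
define an injective homomorphism $H(M')\to H(M)$. Every injective homomorphism $H(M')\to H(M)$ is of this form.
\end{theorem}

Such a $\psi$ always exists, since one can take $[\psi](i)=L$ for all~$i$.

\begin{proof}
Put $J_i=O_i\cup[\psi](i)$. Fix $i\ne j$ and let $P=P_i\cup P_j$ and $R=L\setminus P$. These sets are orthogonal and their union contains $J_i\cup J_j$. So it suffices to show that the intersections of $(J_i,J_j)$ with~$R$ and with~$P$ are $m'_{ij}$-braided. For~$R$ this holds because $p_R\circ\psi$ is a homomorphism.

For~$P$, \eqref{eq:index} gives $w_\circ^P=w_\circ^{L\cap P}r_ir_j\cdots$. We have $w_\circ^{L\cap P}=w_\circ^{L\cap P_i}w_\circ^{(L\cap P_j)\setminus P_i}$, and the second factor commutes with~$r_i$. Therefore
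$$
w_\circ^P=\big(w_\circ^{L\cap P_i}r_i\big)\big(w_\circ^{(L\cap P_j)\setminus P_i}r_j\big)r_i\cdots\in\brd{W_{P_i}W_{P_j}}{m'_{ij}}.
$$
The same holds with $i$ and $j$ interchanged. Since $P_i\subset J_i$ and $P_j\subset J_j$, \ref{H3} shows that $(J_i\cap P,J_j\cap P)$ is $m'_{ij}$-braided.

We thus obtain a homomorphism~$\phi$. By Lemma~\ref{lem:iota}, the group $W_{[\phi](I')}\supset\iota(W')$ is infinite. So $\phi$ has infinite image and is injective by Theorem~\ref{thm:rigid}(a). The last assertion follows from Theorem~\ref{thm:rigid}(c), with $\psi=p_L\circ\phi$.
\end{proof}

\subsection{Applications}
We will use the fact that an infinite irreducible Coxeter group which is not affine contains a free group of rank two (\cite{dlH}). Such a group has exponential growth, whereas affine Coxeter groups have polynomial growth. Any homomorphism of Hecke monoids satisfies $\ell(\phi(w))\le\mathrm{const}\cdot\ell(w)$. Consequently,
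\begin{equation}\label{eq:growth}
\text{if $M$ is affine and $H(M')$ embeds in $H(M)$, then all components of $I'$ are finite or affine.}
\end{equation}

\begin{theorem}\label{thm:char}
Let $M'$ be irreducible of infinite type. Then $M'$ is affine if and only if every homomorphism from $H(M')$ to a Hecke monoid is injective or has finite image.
\end{theorem}
\begin{proof}
The forward implication is Theorem~\ref{thm:rigid}(a), together with Theorem~\ref{thm:BGL}(c) in rank two. Suppose that $M'$ is not affine, so that $|I'|\ge3$. If $m'_{ij}=\infty$ for some $i,j$, then $p_{\{i,j\}}$ has infinite image and is not injective.

Otherwise we use the unfolding of Crisp and Paris (cf.~\cite{Par}). Let $N>0$ be divisible by all $m'_{ij}-1$, $i\ne j$, and let $I$ be a disjoint union of sets $O_i$, $i\in I'$, of size~$N$. Whenever $m=m'_{ij}\ge3$, partition $O_i\cup O_j$ into paths with $m-1$ vertices which alternate between $O_i$ and~$O_j$. This is possible because two oppositely coloured paths use $m-1$ vertices of each colour. Let $M$ be the simply laced matrix whose edges are those of all these paths.

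The Coxeter number of $A_{m-1}$ is~$m$. Hence $(\emptyset;O_i)$ is an admissible index (see~\cite[Ch.~V, \S6, Ex.~2]{Bou}), and $s'_i\mapsto w_\circ^{O_i}$ defines a homomorphism $\phi:H(M')\to H(M)$. By Lemma~\ref{lem:iota}, $W(M)$ is infinite. Being simply laced, $M$ has an irreducible affine subset $K\subset I$. The homomorphism $p_K\circ\phi$ has infinite image by Theorem~\ref{thm:BGL}(b), and it is not injective by~\eqref{eq:growth}.
\end{proof}

\begin{corollary}\label{cor:codomain}
Let $M$ be irreducible affine and let $W'$ be infinite. A homomorphism $\phi:H(M')\to H(M)$ is injective if and only if $M'$ is irreducible affine and $[\phi](I')=I$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorems~\ref{thm:BGL}(b) and~\ref{thm:char}. Let $\phi$ be injective. By~\eqref{eq:growth}, $I'$ has an affine component~$I'_1$. Its image is infinite, so $[\phi](I'_1)=I$.

Suppose that there is $j\in I'\setminus I'_1$, and let $C$ be a component of $[\phi](j)$. Some $k\in I\setminus C$ is adjacent to~$C$, and $k\in[\phi](i)$ for some $i\in I'_1$. By Theorem~\ref{thm:BGL}(d), $C\subset[\phi](i)$, and $w_\circ^C$ commutes with $\phi(W'_{I'_1})$. Hence $\phi(w)\star w_\circ^C=\phi(w)$ for every $w$ with support~$I'_1$. This holds for all~$C$, so $\phi(ws'_j)=\phi(w)$, a contradiction.
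\end{proof}

\begin{corollary}\label{cor:A}
Let $r\ge3$. Then $H(\widetilde A_r)$ embeds in $H(M)$ if and only if $I$ has a subset of type $\widetilde A_n$ with $r+1$ dividing $n+1$.
\end{corollary}
\begin{proof}
Sufficiency follows from Example~\ref{ex:index} and Theorem~\ref{thm:converse}. For necessity, compose the embedding with the projection to an affine component of its support. By Theorem~\ref{thm:rigid}, we may assume that $M$ is irreducible affine and carries an admissible index of type~$\widetilde A_r$. By Lemma~\ref{lem:iota}, $I=\bigcup_iP_i$. Call the components of the sets~$P_i$ \emph{pieces}. Each piece of~$P_i$ meets~$O_i$, and no other piece contains a point of this intersection.

Let $i\ne j$, let $C$ be a component of $P_i\cup P_j$, and let $\theta$ be a positive root with support~$C$. Then $\theta$ lies in $\Psi=\Phi^+_{L\cup O_i\cup O_j}\setminus\Phi_L$. If $m'_{ij}=2$, then $\Psi=N(r_i)\sqcup N(r_j)$ by~\eqref{eq:index}, so $C$ is a single piece.

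If $m'_{ij}=3$, then $\ell(r_i)=\ell(r_j)$ and $\Psi=N(r_ir_j)\sqcup r_ir_jN(r_i)$. The set $N(r_j)\subset\Psi$ is disjoint from $N(r_ir_j)$, so $r_ir_jN(r_i)=N(r_j)$. Hence $C$ meets both $O_i$ and~$O_j$, and $\theta\in r_iN(r_j)$. Since $r_i$ does not change coordinates in~$O_j$, the set $C$ contains exactly one piece~$Y$ of~$P_j$. By symmetry it contains exactly one piece~$X$ of~$P_i$. By~\ref{R4}, $r_ir_jV_X=V_Y$, so $|X|=|Y|$.

It follows that the pieces all have the same size and can be arranged in a cycle $X_1,\dots,X_N$, with $r+1$ dividing~$N$, so that two distinct pieces are orthogonal unless they are consecutive. If the Coxeter graph were a tree, the interior of the shortest path from $X_1$ to~$X_3$ would lie both in~$X_2$ and in $X_4\cup\dots\cup X_N$, and these sets are disjoint. So $M=\widetilde A_n$, and the pieces are intervals.

Each piece begins and ends with a maximal, possibly empty, interval of~$L$, which it shares with the neighbouring piece. These two intervals have equal size, because the reversal of the piece preserves~$L$. So all of them have the same size~$\lambda$, and $n+1=N(|X_1|-\lambda)$.
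\end{proof}

\section{Deciding injectivity}\label{sec:decide}

\subsection{Right-angled codomains}
A Coxeter matrix is \emph{right-angled} if its off-diagonal entries lie in $\{2,\infty\}$. In that case
\begin{equation}\label{eq:RA}
z\star w_\circ^J=z\times w_\circ^{J\setminus D_R(z)},\qquad D_R(z\star s_k)=\{k\}\cup\{l\in D_R(z):m_{kl}=2\}
\end{equation}
for all $z\in W$, $J\in\Fin(M)$ and $k\in I$.

\begin{theorem}\label{thm:RA}
Let $M$ be right-angled, let $\phi:H(M')\to H(M)$ be a homomorphism, and put $J_i=[\phi](i)$. Then $\phi$ is injective if and only if $M'$ is right-angled and, for all $w\in W'$ and $i,j\notin D_R(w)$,
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item $J_i\not\subset D_R(\phi(w))$;
\item $(J_i\cup J_j)\setminus D_R(\phi(w))\notin\Fin(M)$ if $m'_{ij}=\infty$.
\end{enumerate}
These conditions are decidable.
\end{theorem}
\begin{proof}
Given $w,i,j$, we write $z=\phi(w)$, $X=J_i\setminus D_R(z)$ and $Y=J_j\setminus D_R(z)$.

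Let $\phi$ be injective. If $3\le m'_{ij}<\infty$, then $\phi(s'_i)$ and $\phi(s'_j)$ commute, which is impossible. So $M'$ is right-angled. If (i) fails, then $\phi(ws'_i)=\phi(w)$. If (ii) fails, then the two elements
$$
(ws'_i)\star(ws'_j)^{-1},\qquad (ws'_j)\star(ws'_i)^{-1}
$$
are both mapped to $z\star w_\circ^{X\cup Y}\star z^{-1}$. They have prefixes $ws'_i$ and $ws'_j$ respectively, so they are distinct by~\ref{H2}. Both failures contradict injectivity.

Conversely, assume the conditions. We show that if $\phi(u)$ is a prefix of $\phi(v)$, then $u$ is a prefix of~$v$; this implies injectivity. If it fails for some $u$ and~$v$, then there are a prefix $w$ of~$v$ and $i\notin D_R(w)$ such that $\phi(ws'_i)$ is a prefix of $\phi(v)$ but $ws'_i$ is not a prefix of~$v$. Choose such a~$w$ of maximal length. By~(i), $w\ne v$, so $w\times s'_j$ is a prefix of~$v$ for some $j\ne i$.

Both $z\times w_\circ^X$ and $z\times w_\circ^Y$ are prefixes of $\phi(v)$. By~\ref{H2}, $X\cup Y\in\Fin(M)$ and $z\times w_\circ^{X\cup Y}$ is a prefix of $\phi(v)$. By~(ii), $m'_{ij}=2$. Thus $\phi(ws'_js'_i)=z\times w_\circ^{X\cup Y}$, while $ws'_js'_i=(ws'_i)\times s'_j$ is not a prefix of~$v$. This contradicts the maximality of~$w$.

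Conditions (i) and~(ii) depend only on the pair $(D_R(w),D_R(\phi(w)))$. By~\eqref{eq:RA}, the finitely many pairs which occur are obtained from $(\emptyset,\emptyset)$ by iterating explicit rules.
\end{proof}

\subsection{Undecidability}
For a finite set~$\Sigma$, let $F(\Sigma)$ be the Hecke monoid whose Coxeter matrix over~$\Sigma$ has all off-diagonal entries~$\infty$. Its elements are the words in which adjacent letters differ. The product is concatenation, followed by erasing a repeated letter at the junction. The generators of $F(\Sigma)$ can be sent to arbitrary idempotents. In particular, every map of finite sets $\Sigma\to\Sigma_1$ induces a homomorphism $F(\Sigma)\to F(\Sigma_1)$.

\begin{theorem}\label{thm:undec}
There is no algorithm which, given a finite set~$\Sigma$, a Coxeter matrix~$M$ with off-diagonal entries in $\{2,3,\infty\}$ and a homomorphism $\phi:F(\Sigma)\to H(M)$, decides whether $\phi$ is injective.
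\end{theorem}

In the proof of Theorem~\ref{thm:RA}, two words whose images start to diverge compatibly could be closed up at once by reflection. The following Coxeter group prevents this. Let $M_0$ have generators $x,y,\bar x,\bar y$ and labels
$$
m_{xy}=m_{\bar x\bar y}=3,\qquad m_{x\bar x}=m_{y\bar y}=2,\qquad m_{x\bar y}=m_{\bar xy}=\infty.
$$
Its maximal subsets of finite type are $\{x,y\}$, $\{\bar x,\bar y\}$, $\{x,\bar x\}$ and $\{y,\bar y\}$. It has two commuting symmetries: one interchanges the letters $x$ and~$y$, and the other adds or removes the bar.

\begin{lemma}\label{lem:gadget}
Let $z,Z\in W(M_0)$.
\begin{enmalph}
\item If $D_R(z)=\{x,\bar x\}$, then $z\star\bar x\bar y\bar x$ and $z\star y\bar y$ are not both prefixes of~$Z$.
\item If $D_R(z)=\{\bar x,\bar y\}$ and both $z\star x\bar x$ and $z\star y\bar y$ are prefixes of~$Z$, then $z\star x\bar x\ne Z$, and $z\star x\bar x\star\bar y$ is not a prefix of~$Z$.
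\end{enmalph}
The same holds with the letters $x$ and $y$ interchanged.
\end{lemma}
\begin{proof}
No element~$v$ has both $\bar y$ and $yx$ as prefixes. Indeed, $y\bar y$ would be a prefix of~$v$, and so $\bar y,x\in D_L(yv)$, contrary to~\ref{H2}. By symmetry, the same is true of the pairs $(y,\bar y\bar x)$ and $(x,\bar x\bar y)$.

In~(a), $z^{-1}$ has the prefix~$x$, hence not the prefix $\bar x\bar y$. So neither $\bar x$ nor $\bar y$ is a right descent of $z\bar x$, and $z\star\bar x\bar y\bar x=z\times\bar y\bar x$. The element $z\star y\bar y$ has the prefix $z\times y$. If both were prefixes of~$Z$, then $z^{-1}Z$ would have the prefixes $y$ and $\bar y\bar x$.

In~(b), $z\star x\bar x=z\times x$ and $z\star y\bar y=z\times y$. By~\ref{H2}, $z\times xyx$ is a prefix of~$Z$. So $(zx)^{-1}Z$ has the prefix $yx$. It is therefore non-trivial and does not have the prefix~$\bar y$. It remains to note that $D_R(zx)=\{x,\bar x\}$, so that $zx\star\bar y=zx\times\bar y$.
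\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
A \emph{queue machine} has a finite alphabet~$\Gamma$ and finitely many states, each of which is writing, reading or halting. A writing state prescribes a symbol to be appended to the queue, and the next state. A reading state deletes the first symbol of the queue, and the next state is a function of that symbol. The machine starts in a state~$s_0$ with the empty queue.

Such machines simulate Turing machines by rotating the configuration through the queue, so their halting problem is undecidable (see~\cite{SS}). We may restrict ourselves to machines with the following properties:
\begin{itemize}[leftmargin=*]
\item $s_0$ is writing, and no instruction leads to it;
\item the queue is non-empty after every step;
\item if the machine halts, then it does so with a queue of length one.
\end{itemize}
For the second property, pad the configuration with blanks. For the third, append two copies of a new symbol when the simulation ends, and read until the first copy is deleted. From such a machine we construct a homomorphism which is injective if and only if the machine does not halt.

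Let $\widehat\Gamma=\{\#\}\sqcup(\Gamma\times\ZZ/2\ZZ)$. The \emph{parity} of an element is its second coordinate, and $\#$ has parity~$0$. Let $Q$ consist of $q_0=(s_0,\#,\#,0)$ and all quadruples $q=(s,\rho,\omega,\epsilon)$, where $s\ne s_0$ is a state, $\rho,\omega\in\widehat\Gamma$ and $\epsilon\in\ZZ/3\ZZ$. The entries $\rho=\rho(q)$ and $\omega=\omega(q)$ record the last symbols read and written. We make $Q$ into a directed graph.
\begin{itemize}[leftmargin=*]
\item If $s$ is writing, one edge leaves~$q$. It replaces $\omega$ by the prescribed symbol, with the parity opposite to that of~$\omega$.
\item If $s$ is reading, one edge leaves~$q$ for each symbol of~$\Gamma$. It replaces $\rho$ by that symbol, with the parity opposite to that of~$\rho$.
\end{itemize}
In both cases the edge replaces $s$ by the next state and $\epsilon$ by $\epsilon+1$. There are no loops or opposite edges, and exactly one edge, $e_1$, meets~$q_0$. We call an edge \emph{halting} if it leads to a halting state.

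The run of the machine is a path with vertices $q_0,q_1,\dots$ and edges $e_1,e_2,\dots$. Let $\gamma_0=\#$, and let $\gamma_n\in\widehat\Gamma$ be the $n$th symbol written, with parity $n\bmod2$. If by time $t\ge1$ the machine has read $\mu$ symbols and written~$\nu$, then $\mu<\nu$, $\rho(q_t)=\gamma_\mu$ and $\omega(q_t)=\gamma_\nu$.

Let $\Sigma\subset Q\times Q$ consist of the letter $o=(q_0,q_0)$ and, for each edge $e$ from $q$ to~$r$, the letters $e^+=(q,r)$ and $e^-=(r,q)$. We define five homomorphisms on $F(\Sigma)$.
\begin{itemize}[leftmargin=*]
\item $g_0$ takes values in $H(M_0)$, and $g_0(o)=\bar x\bar y\bar x$. If $e$ is not halting, then $g_0(e^+)=x\bar x$ and $g_0(e^-)=y\bar y$. If $e$ is halting, then $g_0(e^\pm)=xyx$.
\item $g_1$, $g_2$ and $g_3$ are induced by sending $(q,r)$ to $q$, to $r$ and to the set $\{q,r\}$, respectively.
\item $g_4$ is induced by $o\mapsto\#$, $e^+\mapsto\omega(r)$ and $e^-\mapsto\rho(r)$, where $r$ is the end of~$e$.
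\end{itemize}
Let $\phi=(g_0,\dots,g_4)$. Its codomain is a Hecke monoid with labels in $\{2,3,\infty\}$.

Put $u_t=e_1^+\cdots e_t^+$ and $v_t=e_1^-\cdots e_t^-$. If $w\in F(\Sigma)$ ends with~$o$ and $t\ge1$, then
\begin{equation}\label{eq:lag}
\begin{aligned}
g_1(wv_t)&=g_1(wu_t)\times q_t,&\qquad g_2(wu_t)&=g_2(wv_t)\times q_t,\\
g_3(wu_t)&=g_3(wv_t),& g_4(wu_t)&=g_4(wv_t)\times\gamma_{\mu+1}\cdots\gamma_\nu.
\end{aligned}
\end{equation}
Here $g_2(wv_t)$ ends with $q_{t-1}$, and $g_4(wv_t)$ ends with~$\gamma_\mu$.

\begin{lemma}\label{lem:halts}
If the machine halts, then $\phi$ is not injective.
\end{lemma}
\begin{proof}
Let it halt at time~$t$, and put $u=ou_t$ and $v=ov_t$. We have $g_0(u)=\bar x\bar y\bar x\star xyx=g_0(v)$. Since $\nu=\mu+1$, \eqref{eq:lag} shows that, for $1\le j\le4$, the words $g_j(u)$ and $g_j(v)$ are equal or differ by one final letter. If $X=Y\star s$ for a generator~$s$, then $X\star Y^{-1}=Y\star s\star Y^{-1}=Y\star X^{-1}$. As $\phi$ commutes with inversion, we get $\phi(u\star v^{-1})=\phi(v\star u^{-1})$. The words $u\star v^{-1}$ and $v\star u^{-1}$ have different second letters.
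\end{proof}

\begin{lemma}\label{lem:runs}
If the machine does not halt, then $\phi$ is injective.
\end{lemma}
\begin{proof}
Suppose that $u\ne v$ and $\phi(u)=\phi(v)$. Multiplying both words on the left by a letter with which neither begins, we may assume that their longest common prefix~$w$ is non-empty. Let $c$ be its last letter. Any two letters are separated by $g_1$ or~$g_2$, so appending a letter to~$w$ changes $\phi(w)$. Hence neither $u$ nor $v$ equals~$w$. Let $d$ and~$d'$ be the letters following~$w$ in $u$ and~$v$. The letters $c,d,d'$ are distinct.

For $1\le j\le4$, the letters $g_j(c),g_j(d),g_j(d')$ cannot be pairwise distinct, since otherwise $g_j(u)$ would have two different prefixes of the same length. Taking $j=3$, we see that two of $c,d,d'$ are of the form $(q,r)$ and $(r,q)$. Taking $j=1,2$, we see that both coordinates of the third lie in $\{q,r\}$, so it is~$o$. Thus $\{c,d,d'\}=\{o,e_1^+,e_1^-\}$. Lemma~\ref{lem:gadget}(a), with $z=g_0(w)$ and $Z=g_0(u)$, excludes $c=e_1^\pm$. So $c=o$, and we may assume that $d=e_1^+$ and $d'=e_1^-$.

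We show by induction that $wu_t$ is a prefix of~$u$ and $wv_t$ is a prefix of~$v$ for every $t\ge1$, which is absurd. Assume this for~$t$. No edge of the run is halting, so $g_0(wu_t)=z\star x\bar x$ and $g_0(wv_t)=z\star y\bar y$, where $D_R(z)=\{\bar x,\bar y\}$. By Lemma~\ref{lem:gadget}(b), $u$ has a next letter~$a$ and $v$ has a next letter~$b$, and moreover $g_0(a)$ does not involve~$\bar y$ and $g_0(b)$ does not involve~$\bar x$. That is, $a$ is of the form~$e^+$ or comes from a halting edge, and $b$ is of the form~$e^-$ or comes from a halting edge.

By~\eqref{eq:lag},
$$
g_2(b)\in\{q_{t-1},q_t\},\qquad g_4(b)\in\{\gamma_\mu,\gamma_{\mu+1}\}.
$$
Neither $q_{t-1}$ nor $q_t$ has a halting state, so $b\ne e^+$ for a halting edge~$e$. Hence $b=e^-$ for an edge~$e$ starting at $q_{t-1}$ or~$q_t$. Also $e\ne e_t$, because adjacent letters of~$v$ differ.

If $e$ starts at~$q_{t-1}$, then the state of $q_{t-1}$ is reading, and $g_4(b)$ differs from~$\gamma_\mu$ but has the same parity. This is impossible. So $e$ starts at~$q_t$. If the state of~$q_t$ is writing, then $e=e_{t+1}$. If it is reading, then $g_4(b)$ has the parity opposite to that of~$\gamma_\mu$. So $g_4(b)=\gamma_{\mu+1}$, and again $e=e_{t+1}$.

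Finally, the equation for~$g_3$ in~\eqref{eq:lag} shows that $a\in\{e_t^\pm,e_{t+1}^\pm\}$. These edges are not halting and $a\ne e_t^+$, so $a=e_{t+1}^+$.
\end{proof}

Since $\phi$ is computable from the machine, the theorem follows from Lemmata~\ref{lem:halts} and~\ref{lem:runs}.
\end{proof}

\subsection{Concluding remarks}
We have not addressed Problem~\ref{prob:inj} for finite domains, which is the setting of the conjectures in~\cite{BGL}. For affine domains, Theorem~\ref{thm:converse} describes the embeddings by conditions on the Coxeter graph. We have not tabulated the admissible indices type by type.

Theorem~\ref{thm:undec} concerns a given homomorphism. Two Hecke monoids are isomorphic only when their Coxeter graphs are (\cite[Proposition~3.12]{BGL}), so it is natural to pose the following

\begin{problem}
Is there an algorithm which decides, given $M'$ and~$M$, whether $H(M')$ embeds in $H(M)$?
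\end{problem}

There are only finitely many homomorphisms $H(M')\to H(M)$. So the answer is positive for irreducible affine~$M'$ by Theorems~\ref{thm:BGL} and~\ref{thm:char}, and for right-angled~$M$ by Theorem~\ref{thm:RA}. For trace monoids the corresponding question has a negative answer (\cite{Kunc}).

\end{document}
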